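\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\vep}{\varepsilon}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\Cmax}{\mathcal C_{\rm max}}
\newcommand{\op}{o_{\mathrm p}}
\newcommand{\whp}{\textbf{whp}}

\begin{document}

\title[The supercritical 2D Hamming graph: a short proof]
{Random subgraphs of the 2D Hamming graph:\\
a short proof for the supercritical phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keep each edge of the Hamming graph $H(2,n)$, which has $V=n^2$
vertices, independently with probability $\frac{1+\vep}{2(n-1)}$.
Van der Hofstad and Luczak proved that the largest component has
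$2\vep V(1+\op(1))$ vertices when
$(\log V)^{1/3}V^{-1/3}\ll\vep\ll1$, and van der Hofstad and Nachmias
later removed the logarithm. We give a short, self-contained proof
for the whole range $V^{-1/3}\ll\vep\ll1$. It counts the edges tested
in a single exploration of the graph, and needs no sprinkling, no
variance estimates for cluster counts and no triangle condition.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The 2-dimensional Hamming graph $H(2,n)$ has vertex set
$\{1,\dots,n\}^2$. Its $n$ rows and $n$ columns are called
\emph{lines}, and two distinct vertices are adjacent when they lie on
a common line. The graph is transitive, with $V=n^2$ vertices and
degree $\Omega=2(n-1)$.

Under $\prob_p$, the edges are \emph{occupied} independently, each
with probability $p$, and $\E_p$ is the corresponding expectation.
The \emph{cluster} $C(v)$ is the set of vertices joined to $v$ by
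occupied paths, $\Cmax$ is a largest cluster, and
$\chi(p)=\E_p|C(v)|$. Borgs, Chayes, van der Hofstad, Slade and
Spencer \cite{bchss1,bchss2} define the critical value $p_c$ by
\begin{equation}\label{pcdef}
 \chi(p_c)=\lambda V^{1/3},
\end{equation}
where $\lambda>0$ is a small constant; for our purposes any constant
will do. They show that $|\Cmax|$ has order $V^{2/3}$ when
$p=p_c+\vep/\Omega$ and $\vep=O(V^{-1/3})$. Above this window their
results bound $|\Cmax|$ only from above.

Van der Hofstad and Luczak \cite{hl} established the law of large
numbers $|\Cmax|=2\vep V(1+\op(1))$ for
$(\log V)^{1/3}V^{-1/3}\ll\vep\ll1$, and with Spencer \cite{hls} they
bounded the second largest cluster in the same range. Nachmias
\cite{n09} showed that $|\Cmax|\gg V^{2/3}$ as soon as
$\vep\gg V^{-1/3}$. Van der Hofstad and Nachmias \cite{hn} then
obtained the law of large numbers without the logarithm, for a class
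of graphs that includes the hypercube and the Hamming graphs of any
fixed dimension. Our aim is to show that on $H(2,n)$ this law has an
elementary proof of a few pages.

Limits are taken as $n\to\infty$, and inequalities are asserted for
all sufficiently large $n$. We write $f\ll g$ for $f=o(g)$, and
$\op(1)$ for a random variable that tends to $0$ in probability. An
event holds \whp{} if its probability tends to $1$.

\subsection{The model and the result}

Throughout, $\vep=\vep(n)>0$ satisfies
\begin{equation}\label{range}
 \vep\to0\qquad\text{and}\qquad \vep^3V\to\infty .
\end{equation}
The following theorem contains \cite[Theorem~1.1]{hl}.

\begin{theorem}[The largest supercritical cluster in $H(2,n)$]
\label{thm-main}
Assume \eqref{range}, and let either $p=(1+\vep)/\Omega$ or
$p=p_c+\vep/\Omega$. Then
\[
 |\Cmax|=2\vep n^2(1+\op(1)).
\]
\end{theorem}

The only outside results that we use are optional stopping at a
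bounded time and two textbook inequalities. Let $\xi_1,\xi_2,\dots$
be independent Bernoulli$(p)$ variables, let
$B_q=\xi_1+\dots+\xi_q$, and let $x>0$. Chernoff's inequality
\cite[Theorem~2.1]{JLR} and Kolmogorov's maximal inequality give,
respectively,
\begin{align}
 \prob(B_N\ge Np+x)&\le\exp\Big(-\frac{x^2}{2(Np+x/3)}\Big),
 \label{chernoff}\\
 \prob\Big(\max_{q\le N}|B_q-qp|\ge x\Big)&\le\frac{Np}{x^2}.
 \label{kolmogorov}
\end{align}

\subsection{Discussion and heuristics}

Here is the heuristic behind the proof. Explore the clusters one
vertex at a time. If after $t$ steps each line holds about $t/n$
discovered vertices, then the next vertex has about $\Omega-2t/n$
undiscovered neighbours, so it finds about $1+\vep-t/V$ new vertices
on average. The number of discovered but unexplored vertices should
therefore follow the parabola $\vep t-t^2/(2V)$, which stays positive
until $t=2\vep V$. Its height is of order $\vep^2V$, and this exceeds
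the fluctuations, of order $\sqrt{\vep V}$, precisely when
$\vep^3V\gg1$.

For the complete graph, this is the argument of Nachmias and Peres
\cite{np}, refined by Bollob\'as and Riordan \cite{br-walk}; the
exploration goes back to Martin-L\"of \cite{ml} and Karp \cite{karp}.
We carry it out by counting tested edges against a single Bernoulli
sequence, as Krivelevich and Sudakov \cite{ks} do. The upper bound on
$|\Cmax|$ comes from a standard first moment estimate (compare
\cite[Lemma~4.2]{hl} and \cite{br-bp}), which we prove with Wald's
exponential martingale.

The geometry enters through Lemma~\ref{lem-lines}, which says that no
line receives much more than its share of the discovered vertices.
This is a version of \cite[Proposition~4.4]{hl}, and it rests on the
same observation: a line is entered from outside with probability at
most $p$ per step, and percolation inside a line is subcritical. In
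\cite{hl} the estimate is derived from the moment generating function
of a Galton--Watson total progeny. We stop when the line first
overflows, which leaves one binomial tail. Chernoff bounds for
subsequences of tests are used in a similar spirit for random
hypergraphs; see Cooley, Kang and Koch \cite{ckk}.

The main saving lies in how the line estimate is used. The proofs in
\cite{hl} and \cite{hn} show that about $2\vep V$ vertices lie in
moderately large clusters, and then merge these clusters by
sprinkling. For the first task, \cite{hl} needs sharp comparisons of
branching processes and variance bounds on a dyadic sequence of
scales. The much more general argument in \cite{hn} uses the triangle
condition and non-backtracking random walks. We instead start
successive clusters from vertices that have no line in common. The
line estimate then holds for the entire exploration, up to time nearly
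$2\vep V$, and the exploration itself finds the giant cluster in one
piece. Neither of the two tasks arises. The statement of
Theorem~\ref{thm-main} is not new, and what we contribute is this
route to it.

\section{Overview of the proof of Theorem~\ref{thm-main}}
\label{S:overview}

The theorem follows from two propositions. In both, we assume
\eqref{range}, take $p=(1+\vep)/\Omega$, and fix $\delta\in(0,1/4)$.

\begin{proposition}[Upper bound on the cluster tail]\label{prop-tail}
For every vertex $v$,
\[
 \prob_p\big(|C(v)|\ge\delta\vep V\big)\le(2+\delta+o(1))\,\vep .
\]
\end{proposition}

\begin{proposition}[Existence of a large cluster]\label{prop-large}
We have $|\Cmax|\ge(2-6\delta)\vep V$ \whp.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
First let $p=(1+\vep)/\Omega$, and put $Y=|\Cmax|/(\vep V)$. Since
\[
 |\Cmax|\le\delta\vep V+\#\{v:|C(v)|\ge\delta\vep V\},
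\]
Proposition~\ref{prop-tail} gives $\E_pY\le2+2\delta+o(1)$.
Proposition~\ref{prop-large} gives $\E_p(2-Y)^+\le6\delta+o(1)$. Hence
\[
 \E_p|Y-2|=\E_pY-2+2\,\E_p(2-Y)^+\le14\delta+o(1).
\]
As $\delta$ is arbitrary, $Y\to2$ in probability.

To treat $p=p_c+\vep/\Omega$, let $p_\pm=(1\pm\delta\vep)/\Omega$.
At most $\Omega^j$ paths of length $j$ start at a given vertex, so
\[
 \chi(p_-)\le\sum_{j\ge0}(\Omega p_-)^j=\frac1{\delta\vep}\ll V^{1/3}.
\]
By the case already proved, with $\delta\vep$ in place of $\vep$,
\[
 \chi(p_+)=\frac1V\,\E_{p_+}\sum_v|C(v)|
 \ge\frac1V\,\E_{p_+}\big[|\Cmax|^2\big]
 \ge\delta^2\vep^2V\gg V^{1/3}.
\]
Since $\chi$ is increasing, \eqref{pcdef} forces $p_-<p_c<p_+$. Thus
$\Omega p_c=1+o(\vep)$, and $p_c+\vep/\Omega=(1+\vep')/\Omega$ with
$\vep'=(1+o(1))\vep$. The first case, applied to $\vep'$, finishes the
proof.
\end{proof}

It remains to prove the two propositions. Section~\ref{S:explore} sets
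up the exploration. Section~\ref{S:upper} contains the proof of
Proposition~\ref{prop-tail} and the line estimate, and
Section~\ref{S:lower} deduces Proposition~\ref{prop-large}.

\section{Exploration of the clusters}\label{S:exploration}

From now on $p=(1+\vep)/\Omega$ and $\delta\in(0,1/4)$ is fixed. Note
that $2np=1+o(1)$, and that $\vep n\ge n^{1/3}$ by \eqref{range}. Set
\[
 T=\lfloor(2-4\delta)\vep V\rfloor .
\]

\subsection{The exploration process}\label{S:explore}

Vertices are \emph{white} (undiscovered), \emph{green} (discovered but
unexplored) or \emph{red} (explored). Initially all are white. Step
$t=1,2,\dots$ has two parts, in which all choices follow a fixed
ordering of the vertices.
\begin{enumerate}
\item[(i)] If no vertex is green, choose a white vertex that shares no
line with any earlier root, call it a \emph{root}, and colour it
green. If there is no such vertex, the process halts and step $t$ is
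not performed.
\item[(ii)] Choose a green vertex $v_t$. For each white neighbour $w$
of $v_t$ in turn, \emph{test} the edge $v_tw$; we call $w$ the
\emph{target} of the test. If the edge is occupied, the test
\emph{succeeds} and $w$ turns green. Finally, colour $v_t$ red.
\end{enumerate}
By construction, \emph{each line contains at most one root}.

Call $t$ a \emph{pause} if $t=0$, or if step $t$ is performed and
leaves no green vertex. The process can choose a root, or halt, only
immediately after a pause. Every discovered vertex is joined to the
most recent root at the moment of its discovery, and every edge from
a red vertex to a white one has been tested and found vacant. In
particular, the first positive pause equals the size of the cluster of
the first root.

No edge is tested twice, and the edge to be tested next is determined
by the earlier outcomes. Each test therefore succeeds with conditional
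probability $p$, given the past. It follows that the outcomes of the
successive tests form an i.i.d.\ Bernoulli$(p)$ sequence, once we pad
the sequence with independent Bernoulli$(p)$ variables after the last
test. The same holds for the successive tests whose targets lie in a
given line, because the target is known before the test is made.

\subsection{Upper bounds on the cluster size and on the lines}
\label{S:upper}

\begin{proof}[Proof of Proposition~\ref{prop-tail}]
By transitivity we may take $v$ to be the first root, so that
$\tau=|C(v)|\le V$ is the first positive pause. Let $G_0=1$, and for
$1\le t\le\tau$ let $G_t$ be the number of green vertices after step
$t$. Put
\[
 a=(2+\delta)\vep,\qquad \rho=\frac{1-a}{(1-pa)^{\Omega}} .
\]
Given the first $t$ steps, and on the event $t<\tau$, the variable
$G_{t+1}-G_t+1$ is $\Bi(N,p)$ for some $N\le\Omega$. So the
conditional expectation of $(1-a)^{G_{t+1}}$ is
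\[
 (1-a)^{G_t-1}(1-pa)^N\ge\rho^{-1}(1-a)^{G_t}.
\]
Thus $\rho^t(1-a)^{G_t}$, stopped at $\tau$, is a submartingale. As
$G_\tau=0$, optional stopping gives $1-a\le\E_p[\rho^\tau]$. Moreover,
\[
 \log\rho=-a-\frac{a^2}2+(1+\vep)a+o(\vep^2)
 =-\Big(\delta+\frac{\delta^2}2+o(1)\Big)\vep^2\le-\delta\vep^2 .
\]
Consequently
\[
 a\ge\E_p[1-\rho^\tau]
 \ge\big(1-e^{-\delta^2\vep^3V}\big)\,\prob_p(\tau\ge\delta\vep V),
\]
and the claim follows because $\vep^3V\to\infty$.
\end{proof}

\begin{lemma}[No line is overfull]\label{lem-lines}
The following holds \whp. After each step $t\le T$ that is performed,
every line contains at most $\lceil t/n+\delta\vep n\rceil$ non-white
vertices.
\end{lemma}

\begin{proof}
Fix a line $L$ and $t\le T$, and let
$m=\lceil t/n+\delta\vep n\rceil$, so that $m\le2\vep n$. Suppose that
$L$ has more than $m$ non-white vertices after step $t$. Consider the
tests with targets in $L$, up to and including the moment when the
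$(m+1)$-st vertex of $L$ ceases to be white. At least $m$ of them
succeeded, since $L$ contains at most one root. They were made from at
most $t$ vertices outside $L$, each of which has just one neighbour in
$L$, and from at most $m$ vertices inside $L$. So there are at least
$m$ successes among the first $N=t+nm$ outcomes of tests with targets
in $L$.

The definition of $m$ gives $t\le nm-\delta\vep n^2$. Using
$2np=1+o(1)$ and $m\le2\vep n$, we get
\[
 Np\le2np\Big(m-\frac{\delta\vep n}2\Big)\le m-\frac{\delta\vep n}3 .
\]
By \eqref{chernoff} with $x=\delta\vep n/3$, the probability of $m$ or
more successes is at most
\[
 \exp\Big(-\frac{x^2}{2m}\Big)\le\exp\Big(-\frac{\delta^2\vep n}{36}\Big).
\]
Since $\vep n\ge n^{1/3}$, a union bound over the at most $2n^3$ pairs
$(L,t)$ proves the lemma.
\end{proof}

\subsection{Lower bound on the largest cluster}\label{S:lower}

\begin{proof}[Proof of Proposition~\ref{prop-large}]
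Let $B_q$ be the number of successes among the first $q$ outcomes of
all tests, and let $D=\frac12\min\{n,\delta^2\vep^2V\}$. Since
$p\Omega T\le4\vep V$, inequality \eqref{kolmogorov} shows that
\begin{equation}\label{fluct}
 B_q\ge qp-D\qquad\text{for all }q\le\Omega T,
\end{equation}
except with probability at most
\[
 \frac{4\vep V}{D^2}
 =16\max\Big\{\vep,\frac1{\delta^4\vep^3V}\Big\}=o(1).
\]
Assume \eqref{fluct} and the conclusion of Lemma~\ref{lem-lines}. The
rest of the argument is deterministic.

Let $t<T$ be a pause. Suppose that $k$ roots were chosen and $q$ tests
were made in the first $t$ steps; clearly $q\le\Omega T$. After step
$s\le t$, each of the two lines through $v_s$ contains at most
$s/n+\delta\vep n$ non-white vertices other than $v_s$. All the
remaining neighbours of $v_s$ were targets in step $s$. Therefore
\[
 q\ge\sum_{s=1}^t\Big(\Omega-\frac{2s}n-2\delta\vep n\Big)
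 =t\Big(\Omega-\frac{t+1}n-2\delta\vep n\Big)
 \ge t\big(\Omega-2(1-\delta)\vep n\big),
\]
where we used $t+1\le T\le(2-4\delta)\vep n^2$. As $p\Omega=1+\vep$
and $2np=1+o(1)$, this gives $qp\ge t(1+\delta\vep/2)$.

At the pause there are exactly $t$ non-white vertices, and each is
either a root or the target of exactly one successful test. Hence, by
\eqref{fluct},
\[
 t-k=B_q\ge t+\frac{\delta\vep t}2-D,
 \qquad\text{that is,}\qquad
 k+\frac{\delta\vep t}2\le D .
\]
By the choice of $D$, every pause $t<T$ thus satisfies
\begin{equation}\label{pause}
 k\le n/2\qquad\text{and}\qquad t\le\delta\vep V .
\end{equation}

At such a pause, $(n-k)^2\ge V/4>t$ vertices share no line with any
root, so one of them is white and the process does not halt. All of
the steps $1,\dots,T$ are therefore performed. Let $t^*$ be the last
pause before $T$. The vertices $v_{t^*+1},\dots,v_T$ all belong to the
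cluster of the root chosen in step $t^*+1$, and \eqref{pause} yields
\[
 |\Cmax|\ge T-t^*\ge T-\delta\vep V\ge(2-6\delta)\vep V. \qedhere
\]
\end{proof}

\end{document}
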